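\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\IN}{{\mathbb{N}}}
\newcommand{\IR}{{\mathbb{R}}}
\newcommand{\IZ}{{\mathbb{Z}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EM}{{\mathcal{E}^{(M)}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\bd}{{\partial_a X}}
\newcommand{\hG}{{\widehat{\Gamma}}}
\newcommand{\hR}{{\widehat{R}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\QD}{Q^{(D)}}
\newcommand{\QN}{Q^{(N)}}
\newcommand{\ow}[1]{\widetilde{#1}}
\newcommand{\as}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
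\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Boundary representation of Silverstein extensions]{Boundary representation of all Silverstein extensions of a Dirichlet form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We parametrize the Silverstein extensions of an arbitrary Dirichlet form by boundary conditions on a boundary of Royden type. For a weighted graph this covers every Dirichlet form that agrees with the energy on finitely supported functions, whatever the measure and the killing term. We deduce necessary and sufficient conditions for the uniqueness of the extension, for the existence of a maximal extension and for the uniqueness of a conservative extension.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to determine all Silverstein extensions of a given Dirichlet form. In probabilistic terms these are the ways in which a symmetric Markov process can be continued symmetrically after its lifetime. The model for such a result is the theory of boundary conditions for second order differential operators due to Feller \cite{Fel} and Wentzell \cite{Ven}. Fukushima \cite{Fuk} encoded the symmetric boundary conditions for Brownian motion by Dirichlet forms on the boundary. For elliptic operators on smooth bounded domains Posilicano \cite{Pos} showed that the forms which occur are those exceeding the Dirichlet to Neumann form by a Markovian form.

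Keller, Lenz, Schmidt and Schwarz \cite{KLSS} carried this over to a transient graph $(b,c)$ over a discrete measure space $(X,m)$. They consider the Dirichlet forms $Q$ with $\QD\geq Q\geq \QN$, where $\QD$ and $\QN$ are the forms with Dirichlet and Neumann boundary conditions. Their main theorem maps these forms injectively to a class of Dirichlet forms in the wide sense on the harmonic boundary, and the map is onto if $m$ is finite. The recent survey \cite{KLS} contains a version based on $1$-harmonic functions. For regular Dirichlet forms without killing, the extensions of Robin type are described in \cite{KLSSW}.

The most serious restriction in this theory is the inequality $Q\geq\QN$. In the presence of killing it fails for some extensions of $\QD$, see \cite[Section~5]{KLSS}. Moreover, as Schmidt \cite{Sch} discovered, there may be no maximal extension that could take the place of $\QN$. We will see that $\QD$ can have uncountably many extensions even when $\QD=\QN$. The same difficulty is known in the theory of Markov chains. Chen's monograph \cite[Chapters~0 and~6]{Che} leaves open two questions for non-conservative transition rates: when do the rates determine a unique symmetric chain, and when a unique honest reversible one? For birth and death chains see also the discussion of \cite[Theorem~9.22]{Che2}. We are not aware of a later solution.

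Here we give a description of all Silverstein extensions of an arbitrary Dirichlet form $\E$ on a $\sigma$-finite measure space. We assume neither discreteness, regularity nor transience, and we put no condition on the measure or on the killing. Let us outline the results along with the organization of the paper.

We apply Gelfand theory to the bounded functions in the domain of the main part $\EM$ of $\E$, which for a graph is the Neumann form of $(b,0)$. The common zeros of the bounded functions in the domain of $\E$ form the \emph{active boundary} $\bd$. Its complement carries the killing measure $k$, see Section~\ref{s:forms}. A \emph{boundary condition} has three components. The first is a quotient $\Gamma\cup\{\dagger\}$ of $\bd\cup\{\dagger\}$, where $\dagger$ is a cemetery point. The second is a measure $J$ with first marginal $k$, which turns killing into jumps to $\Gamma\cup\{\dagger\}$. These two determine a harmonic measure $\mu$ and a Dirichlet to Neumann form $q_J$, see Section~\ref{s:harmonic}. The third is a Dirichlet form $q$ on $L^2(\Gamma,\mu)$ for which $q-q_J$ is Markovian.

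Our main result, Theorem~\ref{t:main}, says that the formula
$$Q(f)=\EM(f)+\int (f(x)-\Tr f(z))^2\,dJ(x,z)+(q-q_J)(\Tr f)$$
sets up a bijection between boundary conditions and Silverstein extensions. In Section~\ref{s:unique} we draw three conclusions. The form $\E$ has no proper Silverstein extension if and only if $\bd=\emptyset$. It has a maximal one if and only if $k=0$ or $\bd=\emptyset$. If $\E$ is not conservative, it has exactly one conservative Silverstein extension if and only if $\bd$ is a single point and $1-G_11$ is integrable, where $G_1$ is the resolvent of $\E$.

On a graph every Dirichlet form extending $\QD$ is a Silverstein extension, and in Section~\ref{s:graphs} we answer the two questions above. For instance, the symmetric chain is unique if and only if the Dirichlet and Neumann forms of $(b,0)$ coincide and $c$ is summable over every set of finite capacity. Section~\ref{s:examples} contains examples, and an appendix supplies the form of the Riesz--Markov theorem that we use.

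Several ingredients have a history, which we now indicate.
\begin{itemize}
\item The splitting of an extension into the given form and a form on a boundary goes back to \cite{Fuk} and to the structure theory of Silverstein \cite{Sil1,Sil2,Sil3}, see also \cite[Chapter~7]{CF}. That theory is probabilistic, relies on regular representations and already allows for jumps to the boundary. Chains jumping to an uncountable boundary are constructed in \cite{AE}. Our contribution is an exact parametrization, for every Dirichlet form, on a boundary built from $\E$ alone, together with the criteria that follow from it.
\item We take the main part from \cite{Sch}. Earlier constructions of reflected forms, and their use for uniqueness when there is no killing, can be found in \cite{Sil2,Kuw,CF}. Boundaries obtained by Gelfand theory appear in \cite{KLSS,KLSSW,ACD}. In \cite{ACD,LY} measures on a product space describe a dominated form in terms of a dominating one.
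\item The overall plan of the proof follows \cite{KLSS}, and the trace inequality adapts an argument of Kasue \cite{Kas}. Infinite measures are handled by working with $1$-harmonic functions, a device also used in \cite{Fuk,KLS}. The new steps are the construction of $J$, the proof that subtracting the jumps leaves a Markovian form, and the extensions of Lemma~\ref{l:construction}, which may diffuse along an interval at infinity.
\end{itemize}

\section{Dirichlet forms and the active boundary}\label{s:forms}

\subsection{Forms and their extensions}
In this section we fix notation and recall the main part of a Dirichlet form.

Throughout, $(X,m)$ is a $\sigma$-finite measure space and functions are real-valued. We identify a quadratic form with its bilinear form. A \emph{normal contraction} is a $1$-Lipschitz map $C:\IR\to\IR$ with $C(0)=0$. A form $Q$ is \emph{Markovian} if $C\circ f\in D(Q)$ and $Q(C\circ f)\leq Q(f)$ for all $f\in D(Q)$ and all such $C$. The choice $C=0$ shows that Markovian forms are nonnegative. A closed Markovian form on an $L^2$-space is a \emph{Dirichlet form in the wide sense}, and a \emph{Dirichlet form} if it is densely defined.

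We write $D_b(Q)$ for the bounded elements of $D(Q)$. We let $\as{f,g}_Q:=Q(f,g)+\as{f,g}_2$, with norm $\|\cdot\|_Q$, and denote the resolvent of $Q$ by $G^Q_\alpha$. The inequality $Q_1\geq Q_2$ means that $D(Q_1)\subseteq D(Q_2)$ and $Q_1(f)\geq Q_2(f)$ for $f\in D(Q_1)$. For $r>0$ we put $f^{(r)}:=(f\wedge r)\vee(-r)$. We use the following standard facts, in which $Q$ is a Dirichlet form in the wide sense. For the first see \cite[Section~1.4]{FOT}. The second follows from weak compactness and the third from the Cauchy--Schwarz inequality.
\begin{itemize}
\item[(F1)] $D_b(Q)$ is a lattice and an algebra, and $Q(fg)^{1/2}\leq\|f\|_\infty Q(g)^{1/2}+\|g\|_\infty Q(f)^{1/2}$. For $f\in D(Q)$ we have $f^{(r)}\to f$ as $r\to\infty$ and $f-f^{(r)}\to f$ as $r\to0$, both with respect to $\|\cdot\|_Q$.
\item[(F2)] If $(f_n)$ is $\|\cdot\|_Q$-bounded and $f_n\to f$ weakly in $L^2$, then $f\in D(Q)$ and $f_n\to f$ weakly in $D(Q)$.
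\item[(F3)] If two quadratic forms satisfy $Q_1\geq Q_2$ and agree at $g\in D(Q_1)$, then $Q_1(f,g)=Q_2(f,g)$ for all $f\in D(Q_1)$.
\end{itemize}

From now on $\E$ is a fixed Dirichlet form on $L^2(X,m)$ with resolvent $G_\alpha$. A Dirichlet form $Q$ on $L^2(X,m)$ is a \emph{Silverstein extension} of $\E$ if it extends $\E$ and $D_b(\E)$ is an ideal in the algebra $D_b(Q)$. For a Dirichlet form extending $\E$, the ideal property holds if and only if $G^Q_\alpha f\geq G_\alpha f$ for all $f\geq0$ and $\alpha>0$, see \cite[Lemma~2.2]{Sch}. An extension is \emph{proper} if it differs from $\E$.

The next lemma is a convenient form of the usual resolvent approximation.

\begin{lemma}\label{l:positivity}
Let $Q$ be a Dirichlet form, let $u=(u_1,\ldots,u_n)\in D(Q)^n$ and let $S\subseteq\IR^n$ be such that $0\in S$ and $u\in S$ almost everywhere. If $a(s)=\sum_{i,j} a_{ij}s_is_j$ satisfies $a(s-t)\geq0$ for all $s,t\in S$, then $\sum_{i,j} a_{ij}Q(u_i,u_j)\geq0$.
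\end{lemma}
\begin{proof}
We have $Q(f,g)=\lim_{\alpha\to\infty}\alpha\as{f-\alpha G^Q_\alpha f,g}_2$. So it suffices to treat the bounded form $\as{f-Tf,g}_2$ with $T=\alpha G_\alpha^Q$. By approximation in $L^2$ we may assume that $u=\sum_l s^l1_{A_l}$ with finitely many $s^l\in S$ and disjoint sets $A_l$ of finite measure. With $A=\bigcup_l A_l$ we find
$$\sum_{i,j}a_{ij}\as{u_i-Tu_i,u_j}_2=\frac12\sum_{l,l'}\as{T1_{A_l},1_{A_{l'}}}_2\,a(s^l-s^{l'})+\sum_l\as{1_A-T1_A,1_{A_l}}_2\,a(s^l).$$
All terms on the right are nonnegative because $T$ is a Markovian operator.
\end{proof}

For functions $f,\phi$ on a set we define the following functions of two variables:
$$\nabla f(x,y):=f(x)-f(y),\quad (\phi\otimes\phi)(x,y):=\phi(x)\phi(y),\quad(\phi\oplus\phi)(x,y):=\phi(x)+\phi(y).$$
Expanding the products gives
\begin{align}
(\phi\otimes\phi)\nabla f\,\nabla g&=\nabla(\phi f)\nabla(\phi g)-\nabla(\phi fg)\nabla\phi,\label{e:otimes}\\
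(\phi\oplus\phi)\nabla f\,\nabla g&=\nabla(\phi f)\nabla g+\nabla f\,\nabla(\phi g)-\nabla(fg)\nabla\phi.\label{e:oplus}
\end{align}

Let $\Phi$ be the upward directed set $\{\phi\in D(\E):0\leq\phi\leq1\}$. Let $\mathcal M$ be the algebra of all bounded $f\in L^2(X,m)$ with $fD_b(\E)\subseteq D_b(\E)$. For $f\in\mathcal M$ and $\phi\in\Phi$ we put
$$\E_\phi(f):=\E(\phi f)-\E(\phi f^2,\phi).$$
We quote the following result from \cite[Theorems~3.1 and~3.6]{Sch}, see also \cite[Section~2.1]{KLSSW}.

\begin{proposition}[The main part]\label{p:mainpart}
For $f\in\mathcal M$ the map $\phi\mapsto\E_\phi(f)$ is nonnegative and increasing. There is a Dirichlet form $\EM$ on $L^2(X,m)$ such that
$$\B:=D_b(\EM)=\{f\in\mathcal M:\sup_{\phi\in\Phi}\E_\phi(f)<\infty\}$$
and $\EM(f)=\sup_{\phi\in\Phi}\E_\phi(f)$ for $f\in\B$.
\end{proposition}

Let $Q$ be a Silverstein extension of $\E$ and let $f\in D_b(Q)$. Then $f\in\mathcal M$. Identity \eqref{e:otimes} and Lemma~\ref{l:positivity}, applied to $u=(f,\phi f,\phi f^2,\phi)$, give $\E_\phi(f)=Q(\phi f)-Q(\phi f^2,\phi)\leq Q(f)$. Together with (F1) this shows
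\begin{equation}\label{e:abovemain}
Q\geq\EM\qquad\text{and}\qquad D_b(Q)\subseteq\B.
\end{equation}

\subsection{The active boundary and the killing measure}
By Gelfand theory the closure of $\B$ in $L^\infty(X,m)$ is isometrically isomorphic to $C_0(R)$ for a locally compact Hausdorff space $R$. The isomorphism preserves the order and commutes with composition by continuous functions that vanish at the origin. Let $\hR=R\cup\{\dagger\}$ be the one-point compactification, with $\dagger$ isolated if $R$ is compact. We regard the elements of $\B$ as continuous functions on $\hR$ that vanish at $\dagger$.

\begin{definition}[Active boundary]
The \emph{active boundary} of $\E$ is
$$\bd:=\{z\in R: f(z)=0\text{ for all }f\in D_b(\E)\}.$$
We put $R^\circ:=R\setminus\bd$. The \emph{trace} of $f\in\B$ is $\Tr f:=f|_{\bd}$.
\end{definition}

For a connected graph with finite measure and without killing, $\bd$ is the harmonic boundary used in \cite{KLSS}. In general it is essential that $\B$ ignores the killing, while the definition of $\bd$ does not.

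Let $Q$ be a Dirichlet form with $D_b(Q)\subseteq\B$. Let $V_Q$ be the span of the functions $\nabla f\,\nabla g$ on $\hR\times\hR$, where $f,g\in D_b(Q)$. A tuple $u\in\B^n$ takes almost all of its values on $X$ in $S=u(\hR)$, since $\operatorname{dist}(u,S)$ vanishes on $\hR$. Therefore, by Lemma~\ref{l:positivity},
$$\Lambda_Q(\nabla f\,\nabla g):=Q(f,g)$$
extends to a well-defined \emph{positive} linear functional $\Lambda_Q$ on $V_Q$.

Let $\CC$ be the ideal of all $f\in\B$ whose support is a compact subset of $R^\circ$. If $f\in\B$ and $\Tr f=0$, then $f-f^{(r)}\in\CC$ for all $r>0$.

\begin{lemma}\label{l:cutoff}
For each compact $K\subseteq R^\circ$ there is $\phi\in\CC\cap\Phi$ with $\phi=1$ on $K$. Moreover, $\CC$ is contained in $D_b(\E)$ and is uniformly dense in $C_c(R^\circ)$.
\end{lemma}
\begin{proof}
By compactness some finite sum $g$ of squares of elements of $D_b(\E)$ satisfies $g\geq2$ on $K$. Take $\phi=(g-1)_+\wedge1$. Now let $h\in C_c(R^\circ)$ and $K=\supp h$. If $h\in\CC$, then $h=\phi h\in D_b(\E)$. In general there are $f_n\in\B$ with $f_n\to h$ uniformly, and then $\phi f_n\in\CC$ converges uniformly to $h$.
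\end{proof}

Radon measures are understood to be locally finite and inner regular with respect to compact sets.

\begin{proposition}[The killing measure]\label{p:killing}
There is a unique Radon measure $k$ on $R^\circ$ with
\begin{equation}\label{e:killing}
\E(f)=\EM(f)+\int f^2\,dk,\qquad f\in D_b(\E).
\end{equation}
Moreover, $D_b(\E)=\{f\in\B:\Tr f=0\text{ and }\int f^2\,dk<\infty\}$.
\end{proposition}
\begin{proof}
If $f\in\CC$ and $\phi\in\Phi$ equals $1$ on $\supp f$, then $\E(f)-\E_\phi(f)=\E(f^2,\phi)$. By Lemma~\ref{l:cutoff} each $h\in\CC$ is a product of two elements of $\CC$, and hence a difference of two squares. Therefore $\ell(h):=\lim_{\phi\in\Phi}\E(h,\phi)$ exists, and $\ell(f^2)=\E(f)-\EM(f)$. If $h\geq0$ and $\phi=1$ on $\supp h$, then $\nabla h\,\nabla\phi\geq0$ and so $\E(h,\phi)\geq0$. Thus $\ell$ is positive, and Lemma~\ref{l:riesz}~(a) gives a unique $k$ for which \eqref{e:killing} holds on $\CC$.

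Let $f\in\B$ with $\Tr f=0$. We apply \eqref{e:killing} to $f-f^{(r)}\in\CC$ and let $r\to0$. If $f\in D_b(\E)$, then (F1), \eqref{e:abovemain} and monotone convergence yield \eqref{e:killing} for $f$. Conversely, if $\int f^2\,dk<\infty$, then $\E(f-f^{(r)})$ stays bounded and $f\in D(\E)$ by (F2).
\end{proof}

\section{Harmonic measures and the trace inequality}\label{s:harmonic}

\subsection{Gluings and jump measures}
In this section we introduce a family of forms that replaces the Neumann form, and we solve the Dirichlet problem for each of them.

A \emph{gluing} is a continuous surjection $\pi$ from $\bd\cup\{\dagger\}$ onto a compact Hausdorff space $\hG$. Gluings with the same fibres are identified. We write $\dagger$ for $\pi(\dagger)$, put $\Gamma:=\hG\setminus\{\dagger\}$ and refer to the gluing as $\Gamma$. Functions in $C_0(\Gamma)$ are given the value $0$ at $\dagger$. Composition with $\pi$ identifies $C_0(\Gamma)$ with a closed subalgebra of $C_0(\bd)$. By the Stone--Weierstrass theorem each closed subalgebra arises from exactly one gluing.

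A \emph{jump measure} for $\Gamma$ is a Radon measure $J$ on $R^\circ\times\hG$ with first marginal $k$. If $f\in\B$ and $\Tr f\in C_0(\Gamma)$, then $\nabla f$ induces the continuous function $(x,z)\mapsto f(x)-\Tr f(z)$ on $R^\circ\times\hG$, for which we use the same symbol. We define
\begin{align*}
D(\E_J)&:=\Big\{f\in\B:\Tr f\in C_0(\Gamma)\text{ and }\int(\nabla f)^2\,dJ<\infty\Big\},\\
\E_J(f)&:=\EM(f)+\int(\nabla f)^2\,dJ,
\end{align*}
and abbreviate $\as{\cdot,\cdot}_{\E_J}$ and $\|\cdot\|_{\E_J}$ to $\as{\cdot,\cdot}_J$ and $\|\cdot\|_J$. The form $\E_J$ is Markovian and its domain is an algebra. We do not require it to be closable. Proposition~\ref{p:killing} shows that
\begin{equation}\label{e:kernel}
\{f\in D(\E_J):\Tr f=0\}=D_b(\E)\qquad\text{and}\qquad\E_J=\E\text{ on }D_b(\E).
\end{equation}

\begin{proposition}[Harmonic extension]\label{p:harmonic}
For every $\varphi\in\Tr D(\E_J)$ there is a unique $H\varphi\in D(\E_J)$ with $\Tr H\varphi=\varphi$ and $\as{H\varphi,g}_J=0$ for all $g\in D_b(\E)$. The map $H$ is linear and $\min_{\hG}\varphi\leq H\varphi\leq\max_{\hG}\varphi$.
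\end{proposition}
\begin{proof}
Let $\varphi=\Tr f$ with $f\in D(\E_J)$. By \eqref{e:kernel} the functions in $D(\E_J)$ with trace $\varphi$ form the affine space $f+D_b(\E)$. Let $(f_n)$ be a minimizing sequence for $\|\cdot\|_J$ in this space. The interval $I=[\min_\hG\varphi,\max_\hG\varphi]$ contains $0$. So truncation to $I$ is a normal contraction that does not change the trace, and we may assume that $f_n$ has values in $I$. By the parallelogram identity $(f_n-f)$ is a Cauchy sequence in $D(\E)$. If $g$ is its limit, then $f+g$ has values in $I$. Hence $g\in D_b(\E)$, and $H\varphi:=f+g$ is a minimizer, which gives the orthogonality. Uniqueness, and with it linearity, follows from \eqref{e:kernel}.
\end{proof}

The \emph{Dirichlet to Neumann form} of $(\Gamma,J)$ is given by
$$D(q_J):=\Tr D(\E_J),\qquad q_J(\varphi):=\|H\varphi\|_J^2.$$
For $f\in D(\E_J)$ we put $f_0:=f-H\Tr f\in D_b(\E)$ and obtain the Royden type decomposition
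\begin{equation}\label{e:royden}
\|f\|_J^2=\|f_0\|_\E^2+q_J(\Tr f).
\end{equation}
Applied to $f=C\circ H\varphi$, it shows that $q_J$ is Markovian.

\begin{lemma}\label{l:uniform}
If a $q_J$-Cauchy sequence $(\varphi_n)$ converges uniformly to $\varphi$, then $\varphi\in D(q_J)$ and $q_J(\varphi-\varphi_n)\to0$.
\end{lemma}
\begin{proof}
The sequence $(H\varphi_n)$ is Cauchy in $D(\EM)$ and, by Proposition~\ref{p:harmonic}, in $C(\hR)$. Its limit $h$ belongs to $\B$ and has trace $\varphi$. The functions $\nabla H\varphi_n$ are Cauchy in $L^2(J)$ and converge pointwise to $\nabla h$. Hence $h\in D(\E_J)$ and $q_J(\varphi-\varphi_n)\leq\|h-H\varphi_n\|_J^2\to0$.
\end{proof}

\subsection{Harmonic measures}
We call the pair $(\Gamma,J)$ \emph{admissible} if $D(q_J)$ is uniformly dense in $C_0(\Gamma)$. Once and for all we fix $w\in L^1(X,m)$ with $0<w\leq1$. For an admissible pair, $\varphi\mapsto\int wH\varphi\,dm$ is a bounded positive functional on a dense sublattice of $C_0(\Gamma)$. So there is a unique finite Radon measure $\mu$ on $\Gamma$ with
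$$\int_\Gamma\varphi\,d\mu=\int_X wH\varphi\,dm,\qquad\varphi\in D(q_J).$$
We call it the \emph{harmonic measure} of $(\Gamma,J)$. The proof of the inequality below follows \cite[Lemma~7.8]{Kas} and \cite[Appendix~C]{KLSS}.

\begin{theorem}[Trace inequality]\label{t:traceineq}
Let $(\Gamma,J)$ be admissible. Then $\mu$ has full support and
$$\int_\Gamma\varphi^2\,d\mu\leq2q_J(\varphi),\qquad\varphi\in D(q_J).$$
\end{theorem}
\begin{proof}
Let $O\subseteq\Gamma$ be open and nonempty. Approximating a bump function and cutting off small values, we find a nonzero $\varphi\geq0$ in $D(q_J)$ that vanishes outside $O$. Then $H\varphi\geq0$, and $H\varphi\neq0$ since its trace is $\varphi$. Hence $\mu(O)>0$.

Now let $\varphi\in D(q_J)$ be arbitrary, and put $h:=H\varphi$ and $g:=G_1w\in\Phi$. Both $H(\varphi^2)-h^2$ and $gh$ belong to $D_b(\E)$. Using the orthogonality in Proposition~\ref{p:harmonic} twice, we get
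$$\int w\,(H(\varphi^2)-h^2)\,dm=\as{g,H(\varphi^2)-h^2}_J=2\as{gh,h}_J-\as{g,h^2}_J.$$
By \eqref{e:oplus} we have $2\nabla(gh)\nabla h-\nabla(h^2)\nabla g=(g\oplus g)(\nabla h)^2\leq2(\nabla h)^2$. As $\Lambda_{\EM}$ and $J$ are positive, the right-hand side above is at most $2\E_J(h)+\int gh^2\,dm$. Therefore
$$\int\varphi^2\,d\mu\leq2\E_J(h)+\int(g+w)h^2\,dm\leq2q_J(\varphi).\qedhere$$
\end{proof}

Since $\mu$ has full support, we may regard $C_0(\Gamma)$ as a subspace of $L^2(\Gamma,\mu)$.

\section{Extensions and boundary conditions}\label{s:main}

In this section we state and prove the classification.

\subsection{The main result}

\begin{definition}[Boundary condition]
A \emph{boundary condition} for $\E$ is a triple $(\Gamma,J,q)$, where $(\Gamma,J)$ is admissible with harmonic measure $\mu$ and $q$ is a Dirichlet form on $L^2(\Gamma,\mu)$ such that
\begin{itemize}
\item[(B1)] $D_b(q)\subseteq D(q_J)$ and the form $q-q_J$ with domain $D_b(q)$ is Markovian,
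\item[(B2)] $D_b(q)$ is uniformly dense in $C_0(\Gamma)$.
\end{itemize}
\end{definition}

Property (B1) is the counterpart of the condition in \cite{Pos,KLSS}. Property (B2) is a normalization. It demands that points which $q$ cannot distinguish have been glued together.

\begin{theorem}\label{t:main}
Let $\E$ be a Dirichlet form on a $\sigma$-finite measure space.
\begin{itemize}
\item[(a)] For every Silverstein extension $Q$ of $\E$ there is exactly one boundary condition $(\Gamma,J,q)$ such that
\begin{equation}\label{e:domain}
D_b(Q)=\{f\in D(\E_J):\Tr f\in D(q)\}
\end{equation}
and, for all $f\in D_b(Q)$,
\begin{equation}\label{e:form}
Q(f)=\EM(f)+\int_{R^\circ\times\hG}(f(x)-\Tr f(z))^2\,dJ(x,z)+(q-q_J)(\Tr f).
\end{equation}
\item[(b)] For every boundary condition $(\Gamma,J,q)$ there is exactly one Silverstein extension $Q$ of $\E$ that satisfies \eqref{e:domain} and \eqref{e:form}.
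\end{itemize}
\end{theorem}

By \eqref{e:royden}, formula \eqref{e:form} is equivalent to
\begin{equation}\label{e:form2}
\|f\|_Q^2=\|f_0\|_\E^2+q(\Tr f).
\end{equation}

The proof occupies the rest of this section. We first extract $\Gamma$ and $J$ from $Q$ (Theorem~\ref{t:jump}) and show that $Q-\E_J$ is Markovian (Theorem~\ref{t:difference}). Then we pass between $Q$ and $q$ for a fixed pair $(\Gamma,J)$ (Theorem~\ref{t:trace}).

\begin{remark}[Forms between $\QD$ and $\QN$]\label{r:klss}
Let $\Gamma$ be the gluing given by the closure of $\Tr(\B\cap L^2(k))$, and let $J=k\otimes\delta_\dagger$. This pair is admissible. For a graph, $\E_J$ is the restriction of $\QN$ to bounded functions, see Lemma~\ref{l:graph}. For this single pair Theorem~\ref{t:trace} is the correspondence of \cite{KLSS}, written with $1$-harmonic in place of harmonic functions and bijective for every measure. The boundary term $Q-\QN$ is the same in both versions.
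\end{remark}

\begin{remark}[Role of the weight]
The function $w$ only enters through $\mu$. By \eqref{e:domain} and \eqref{e:form2}, the restriction of $q$ to bounded functions does not depend on it.
\end{remark}

\subsection{Every extension has a jump measure}
Let $Q$ be a Silverstein extension of $\E$. By \eqref{e:abovemain} we can define
$$Q':=Q-\EM\text{ on }D_b(Q),\qquad\Lambda':=\Lambda_Q-\Lambda_{\EM}\text{ on }V_Q.$$

\begin{lemma}\label{l:difference}
The functional $\Lambda'$ is positive.
\end{lemma}
\begin{proof}
By \eqref{e:otimes} the space $V_Q$ is invariant under multiplication by $\phi\otimes\phi$ for $\phi\in\Phi$, and $\Lambda_Q((\phi\otimes\phi)(\nabla f)^2)=\E_\phi(f)$. The squares $(\nabla f)^2$ span $V_Q$. Hence $\Lambda'(F)=\lim_{\phi\in\Phi}\Lambda_Q((1-\phi\otimes\phi)F)$ for all $F\in V_Q$, and this is nonnegative if $F\geq0$.
\end{proof}

\begin{theorem}\label{t:jump}
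Let $Q$ be a Silverstein extension of $\E$, and let $\Gamma$ be the gluing for which $C_0(\Gamma)$ is the uniform closure of $\Tr D_b(Q)$. There is a unique jump measure $J$ for $\Gamma$ such that
\begin{equation}\label{e:jump}
Q'(f,g)=\int\nabla f\,\nabla g\,dJ,\qquad f\in D_b(Q),\ g\in\CC.
\end{equation}
\end{theorem}
\begin{proof}
The space $\mathcal U:=\Tr D_b(Q)+\IR1$ is dense in $C(\hG)$. For $g\in\CC$, $f\in D_b(Q)$ and $a\in\IR$ we put
$$\beta(g,\Tr f+a):=\int(f+a)g\,dk-Q'(f,g).$$
This is a well-defined bilinear map on $\CC\times\mathcal U$. Indeed, $a$ is the value of $\Tr f+a$ at $\dagger$. Moreover, if $\Tr f=0$, then $f$ is the $\|\cdot\|_Q$-limit of $f-f^{(r)}\in\CC$. So $f\in D_b(\E)$, and $Q'(f,g)=\int fg\,dk$ by \eqref{e:killing}.

We claim that $\beta(g,\Tr f+a)\geq0$ if $g\geq0$ and $\Tr f+a\geq0$ on $\hG$. In this case $a\geq0$. Choose $\phi\in\CC\cap\Phi$ with $\phi=1$ on $\supp g$ and let
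$$h:=(1-\phi)(f\vee(-a))-a\phi\in D_b(Q).$$
Then $\Tr h=\Tr f$, and $h\geq-a$ on $\hR$ with equality on $\supp g$. It follows that $(h+a)g=0$ and $\nabla h\,\nabla g\leq0$. By Lemma~\ref{l:difference},
$$\beta(g,\Tr f+a)=\beta(g,\Tr h+a)=-Q'(h,g)\geq0.$$

Lemma~\ref{l:riesz}~(b) now gives a unique Radon measure $J$ on $R^\circ\times\hG$ with $\beta(g,\varphi)=\int g(x)\varphi(z)\,dJ(x,z)$ on $\CC\times\mathcal U$. For $\varphi=1$ this identity says that the first marginal of $J$ is $k$. Given that, for $\varphi=\Tr f$ it is equivalent to \eqref{e:jump}.
\end{proof}

\subsection{Subtracting the jumps leaves a Markovian form}

\begin{theorem}\label{t:difference}
Let $Q$ be a Silverstein extension of $\E$. Let $\Gamma$ be a gluing with $\Tr D_b(Q)\subseteq C_0(\Gamma)$, and let $J$ be a jump measure for $\Gamma$ satisfying \eqref{e:jump}. Then $D_b(Q)\subseteq D(\E_J)$, and the form $Q-\E_J$ with domain $D_b(Q)$ is Markovian.
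\end{theorem}
\begin{proof}
Let $V_c$ be the span of the functions $\nabla f\,\nabla g$ with $f\in D_b(Q)$ and $g\in\CC$. By \eqref{e:jump} we have $\Lambda'(F)=\int F\,dJ$ for $F\in V_c$. For $\phi\in\CC\cap\Phi$ consider the function
$$\chi(x,y):=1-(1-\phi(x))(1-\phi(y)),\qquad\text{that is,}\qquad\chi=\phi\oplus\phi-\phi\otimes\phi.$$
It has values in $[0,1]$, and $\chi(x,z)=\phi(x)$ for $z\in\bd\cup\{\dagger\}$. Since $\CC$ is an ideal, \eqref{e:otimes} and \eqref{e:oplus} show that $\chi V_Q\subseteq V_c$. For nonnegative $F\in V_Q$, Lemma~\ref{l:difference} therefore gives
$$\Lambda'(F)\geq\Lambda'(\chi F)=\int\phi(x)F(x,z)\,dJ(x,z).$$
Taking the supremum over $\phi$ and using Lemma~\ref{l:cutoff}, we arrive at $\Lambda'(F)\geq\int F\,dJ$.

Let $f\in D_b(Q)$. The choice $F=(\nabla f)^2$ shows that $f\in D(\E_J)$. For a normal contraction $C$, the choice $F=(\nabla f)^2-(\nabla(C\circ f))^2$ shows that $(Q-\E_J)(f)\geq(Q-\E_J)(C\circ f)$.
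\end{proof}

\subsection{Traces of extensions are Dirichlet forms, and conversely}

\begin{theorem}\label{t:trace}
Let $(\Gamma,J)$ be admissible. Then \eqref{e:domain} and \eqref{e:form} define a bijection between
\begin{itemize}
\item the Silverstein extensions $Q$ of $\E$ with $D_b(Q)\subseteq D(\E_J)$ and $Q\geq\E_J$ on $D_b(Q)$,
\item the Dirichlet forms in the wide sense $q$ on $L^2(\Gamma,\mu)$ that satisfy {\rm(B1)}.
\end{itemize}
For corresponding forms, $D_b(q)=\Tr D_b(Q)$ and \eqref{e:jump} holds. Moreover, $\Tr$ extends to a bounded map $D(Q)\to L^2(\Gamma,\mu)$ with kernel $D(\E)$ and range $D(q)$.
\end{theorem}
\begin{proof}
\emph{From $Q$ to $q$.} By (F3) and \eqref{e:kernel} we have
\begin{equation}\label{e:mixed}
Q(f,g)=\E_J(f,g),\qquad f\in D_b(Q),\ g\in D_b(\E).
\end{equation}
In particular \eqref{e:jump} holds, so $Q-\E_J$ is Markovian by Theorem~\ref{t:difference}. By \eqref{e:mixed} and \eqref{e:kernel} its value at $f$ depends only on $\Tr f$.

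Theorem~\ref{t:traceineq} and \eqref{e:royden} give $\int(\Tr f)^2\,d\mu\leq2\|f\|_Q^2$ on $D_b(Q)$. Hence $\Tr$ extends continuously to $D(Q)$. For $f\in D(Q)$ and a normal contraction $C$ we have $C\circ f^{(n)}\to C\circ f$ weakly in $D(Q)$ by (F2). It follows that $\Tr(C\circ f)=C\circ\Tr f$, and in particular $\Tr(f^{(r)})=(\Tr f)^{(r)}$. With \eqref{e:kernel} and (F1) we infer that the kernel of $\Tr$ is $D(\E)$. We also infer that the bounded elements of $\Tr D(Q)$ are the elements of $\Tr D_b(Q)$. Now define
$$D(q):=\Tr D(Q),\qquad q(\varphi):=\min\{\|f\|_Q^2:f\in D(Q),\ \Tr f=\varphi\}.$$
Then $(D(q),q)$ is isometric to the Hilbert space $D(Q)/D(\E)$, and $\int\varphi^2\,d\mu\leq2q(\varphi)$. So $q$ is closed. It is Markovian because $\Tr$ commutes with normal contractions.

Let $f\in D_b(Q)$ and $\varphi=\Tr f$. Every element of $D(\E_J)$ with trace $\varphi$ lies in $f+D_b(\E)\subseteq D_b(Q)$, which proves \eqref{e:domain}. By \eqref{e:mixed} the function $H\varphi$ is orthogonal to $D(\E)$ in $D(Q)$. Hence
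$$q(\varphi)=\|H\varphi\|_Q^2=q_J(\varphi)+(Q-\E_J)(H\varphi)=q_J(\varphi)+(Q-\E_J)(f).$$
This proves \eqref{e:form} and (B1).

\emph{From $q$ to $Q$.} Let $D^0$ be the right-hand side of \eqref{e:domain}, and let $Q^0$ be the form on $D^0$ given by the right-hand side of \eqref{e:form}. It is Markovian by (B1), agrees with $\E$ on $D_b(\E)$ and satisfies \eqref{e:form2}. We show that $Q^0$ is closable and that its closure contains no further bounded functions.

On $D_b(q)$ we have $\int\varphi^2\,d\mu\leq2q(\varphi)$ and $\|H\varphi\|_2^2\leq q(\varphi)$. By (F1), $(D(q),q)$ is thus a Hilbert space continuously embedded in $L^2(\Gamma,\mu)$, and $H$ extends to a bounded map $D(q)\to L^2(X,m)$.

Let $(f_n)$ be a $\|\cdot\|_{Q^0}$-Cauchy sequence with $L^2$-limit $f$. By \eqref{e:form2} the traces $\varphi_n:=\Tr f_n$ converge in $D(q)$ to some $\varphi$, and $(f_n)_0$ converges in $D(\E)$ to some $g$. We have $f=g+H\varphi$. Fix $r>0$. As $Q^0$ is Markovian, $(f_n^{(r)})$ is $\|\cdot\|_{Q^0}$-bounded. By \eqref{e:form2} again, $(\varphi_n^{(r)})$ is bounded in $D(q)$ and $(f_n^{(r)}-H(\varphi_n^{(r)}))$ is bounded in $D(\E)$. By (F2) the first sequence converges weakly in $D(q)$ to $\varphi^{(r)}$. So the second converges weakly in $L^2(X,m)$ to $f^{(r)}-H(\varphi^{(r)})$, and this function lies in $D(\E)$ by (F2). Since $\varphi^{(r)}\in D_b(q)\subseteq D(q_J)$, we conclude that
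$$f^{(r)}\in D^0\quad\text{and}\quad\Tr(f^{(r)})=\varphi^{(r)}\qquad\text{for all }r>0.$$
If $f=0$, this gives $\varphi=0$, hence $g=0$ and $\|f_n\|_{Q^0}\to0$. So $Q^0$ is closable. If $f$ is bounded, it gives $f\in D^0$. The closure $Q$ of $Q^0$ is therefore a Dirichlet form that extends $\E$ and satisfies $D_b(Q)=D^0$. It is a Silverstein extension because $D^0\subseteq\mathcal M$, and $Q\geq\E_J$ on $D^0$ by (B1).

\emph{Bijectivity.} Under (B1), formula \eqref{e:domain} implies $D_b(q)=\Tr D_b(Q)$. So \eqref{e:domain} and \eqref{e:form} determine each of the two forms from the other on bounded functions. By (F1) they determine it entirely.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{t:main}]
(a): Let $\Gamma$ and $J$ be as in Theorem~\ref{t:jump}. By Theorem~\ref{t:difference} we have $D_b(Q)\subseteq D(\E_J)$ and $Q\geq\E_J$ on $D_b(Q)$. In particular $(\Gamma,J)$ is admissible. Theorem~\ref{t:trace} yields a form $q$ with (B1), \eqref{e:domain} and \eqref{e:form}. Since $D_b(q)=\Tr D_b(Q)$, it satisfies (B2) and is densely defined.

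Conversely, let $(\Gamma,J,q)$ be any boundary condition with \eqref{e:domain} and \eqref{e:form}. By Theorem~\ref{t:trace} and (B2), $C_0(\Gamma)$ is the closure of $\Tr D_b(Q)$ and \eqref{e:jump} holds. So $\Gamma$ and $J$ are those of Theorem~\ref{t:jump}, and $q$ is determined by Theorem~\ref{t:trace}.

(b): This is contained in Theorem~\ref{t:trace}.
\end{proof}

Theorem~\ref{t:trace} and (B2) also show that the codimension of $D(\E)$ in $D(Q)$, counted in $\{0,1,\ldots,\infty\}$, is the number of points of $\Gamma$.

\section{Uniqueness of extensions}\label{s:unique}

In this section we decide when there is only one Silverstein extension, when there is a maximal one, and when there is only one conservative one.

\subsection{Proper and maximal extensions}
A Silverstein extension $Q$ is called \emph{maximal} if $P\geq Q$ for every Silverstein extension $P$.

\begin{theorem}\label{t:unique}
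The following assertions are equivalent for every Dirichlet form $\E$.
\begin{itemize}
\item[(i)] $\E$ has no proper Silverstein extension.
\item[(ii)] $\bd=\emptyset$.
\item[(iii)] $(f-1)_+\in D(\E)$ for all bounded $f\in D(\EM)$.
\end{itemize}
If they fail, then $\E$ has uncountably many Silverstein extensions.
\end{theorem}

\begin{theorem}\label{t:maximal}
A Dirichlet form has a maximal Silverstein extension if and only if $k=0$ or $\bd=\emptyset$.
\end{theorem}

Thus the counterexample in \cite{Sch} reflects the general situation. Both theorems rest on the following construction.

\begin{lemma}\label{l:construction}
Let $z_0\in\bd\cup\{\dagger\}$ and $z_1\in\bd\setminus\{z_0\}$. There is $u\in\B$ with $0\leq u\leq1$ and $u(z_0)=0$ such that $\hG:=u(\bd\cup\{\dagger\})$ is $[0,1]$ or $\{0,1\}$, and the gluing $\pi=u$ has the following properties.
\begin{itemize}
\item[(a)] There is a jump measure $J$ with $u\in D(\E_J)$.
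\item[(b)] For every such $J$ there are uncountably many boundary conditions $(\Gamma,J,q)$ with $\Tr u\in D(q)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a): Choose $f\in\B$ with $f(z_0)<1<f(z_1)$ and let $v:=(f-1)_+$. The compact set $K:=v(\bd\cup\{\dagger\})$ has minimum $0$ and a maximum $a>0$.

If $K=[0,a]$, we let $u:=(v/a)\wedge1$ and take for $J$ the image of $k$ under $x\mapsto(x,u(x))$. Then $\hG=[0,1]$ and $\int(\nabla u)^2\,dJ=0$.

Otherwise there are $0<s<t<a$ with $[s,t]\cap K=\emptyset$. We let
$$u:=\frac{(v-s)_+}{t-s}\wedge1,\qquad J:=((1-u)k)\otimes\delta_0+(uk)\otimes\delta_1.$$
Then $\hG=\{0,1\}$ and $\int(\nabla u)^2\,dJ=\int u(1-u)\,dk$. This is finite because $u(1-u)$ vanishes outside $\{s\leq v\leq t\}$, which is a compact subset of $R^\circ$.

(b): If $\varphi$ is Lipschitz on $[0,1]$ with $\varphi(0)=0$, then $\varphi\circ u\in D(\E_J)$ and its trace is $\varphi$. So $(\Gamma,J)$ is admissible. We identify functions on $\{0,1\}$ with affine functions on $[0,1]$, and in both cases we define
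$$D(p):=C_0(\Gamma)\cap H^1(0,1),\qquad p(\varphi):=\int_0^1\varphi'(z)^2\,dz.$$
The form $p$ is Markovian, $(D(p),p)$ is complete, and $\|\varphi\|_\infty^2\leq p(\varphi)$. By Lemma~\ref{l:uniform} the Markovian form $q:=q_J+\lambda p$ with domain $D(q_J)\cap D(p)$ is therefore closed on $L^2(\Gamma,\mu)$ for every $\lambda>0$. It satisfies (B1). Its domain contains the Lipschitz functions above, so it satisfies (B2) and contains $\Tr u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unique}]
If $\bd=\emptyset$, then $\Gamma=\emptyset$ for every gluing, so (i) holds. Moreover, $(f-1)_+\in\CC\subseteq D(\E)$ for $f\in\B$, so (iii) holds. Suppose instead that $z_1\in\bd$. Lemma~\ref{l:construction} with $z_0=\dagger$ and Theorem~\ref{t:main} yield uncountably many Silverstein extensions. Any $f\in\B$ with $f(z_1)>1$ violates (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:maximal}]
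If $k=0$, then $\EM$ is a Silverstein extension by \eqref{e:killing}, and it is maximal by \eqref{e:abovemain}. If $\bd=\emptyset$, then $\E$ is maximal.

Suppose that $k\neq0$ and $\bd\neq\emptyset$. Take $u$, $\Gamma$ and $J$ from Lemma~\ref{l:construction}, and choose $\phi\in\CC\cap\Phi$ with $\int\phi^2\,dk>0$. For $i\in\{0,1\}$ the measure
$$J_i:=(1-\phi(x))J+(\phi k)\otimes\delta_i$$
is a jump measure with $u\in D(\E_{J_i})$. So there is a Silverstein extension $Q_i$ with jump measure $J_i$ and $u\in D(Q_i)$. From \eqref{e:jump} we obtain
$$Q_0(u,\phi)-Q_1(u,\phi)=\int\phi^2\,dk>0.$$
If there were a maximal extension $Q$, then (F3) would give $Q_0(u,\phi)=Q(u,\phi)=Q_1(u,\phi)$.
\end{proof}

\subsection{Conservative extensions}
Let $w_n:=(nw)\wedge1$. Resolvents of Dirichlet forms act on $L^1$ and $L^\infty$ in the usual way, so that $G^Q_\alpha w_n$ increases to $G^Q_\alpha1$. The form $Q$ is \emph{conservative} if $G_1^Q1=1$. We put
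$$e:=1-G_11.$$

\begin{theorem}\label{t:conservative}
If $\E$ is conservative, then it has no proper Silverstein extension. If $\E$ is not conservative, the following holds.
\begin{itemize}
\item[(a)] $\E$ has exactly one conservative Silverstein extension if and only if $\bd$ consists of one point and $e\in L^1(X,m)$.
\item[(b)] If $e\in L^1(X,m)$, then $\E$ has a conservative Silverstein extension if and only if $\bd\neq\emptyset$.
\end{itemize}
\end{theorem}

The integrability of $e$ is automatic if $m$ is finite. For $e\notin L^1(X,m)$ we do not have a simple criterion for existence. The proof uses two lemmas.

\begin{lemma}\label{l:potential}
For $f\in\B$ the sequence $(fG_1w_n)$ converges weakly in $D(\E)$ to $f(1-e)$. In particular, if $e\in\B$, then $e=1$ on $\bd$.
\end{lemma}
\begin{proof}
The function $g_n:=G_1w_n$ lies in $\Phi$, and
$$\E(g_nf)=\E_{g_n}(f)+\E(g_nf^2,g_n)=\E_{g_n}(f)+\int g_nf^2(w_n-g_n)\,dm\leq\EM(f)+\|f\|_2^2.$$
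So the first claim follows from (F2). If $e\in\B$, it gives $f(z)(1-e(z))=0$ for all $f\in\B$ and $z\in\bd$.
\end{proof}

The resolvent in the next proof is the classical one for one-point extensions, compare \cite{FT} and \cite[Chapter~7]{CF}.

\begin{lemma}\label{l:onepoint}
If $e\in L^1(X,m)$ and $e\notin D(\E)$, then $\E$ has a conservative Silverstein extension with domain $D(\E)\oplus\IR e$.
\end{lemma}
\begin{proof}
For $\alpha>0$ let $e_\alpha:=1-\alpha G_\alpha1\geq0$. The resolvent equation gives $e_\alpha=e+(1-\alpha)G_\alpha e$. So $e_\alpha$ is integrable, lies in $e+D(\E)$ and is nonzero. Since $\int\alpha G_\alpha e\,dm=\int e(1-e_\alpha)\,dm$, we also get
$$\alpha\int e_\alpha\,dm=\int e\,dm+(\alpha-1)\as{e_\alpha,e}_2.$$
For $f\in D(\E)$ and $t\in\IR$ we define
$$Q(f+te):=\|f\|_\E^2+t^2\int e\,dm-\|f+te\|_2^2$$
and put $Q_\alpha:=Q+\alpha\as{\cdot,\cdot}_2$. Then $Q$ extends $\E$. For $f\in D(\E)$ we have $Q_\alpha(e,f)=(\alpha-1)\as{e,f}_2$ and hence $Q_\alpha(e_\alpha,f)=0$. Consequently
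$$Q_\alpha(e_\alpha)=Q_\alpha(e_\alpha,e)=\int e\,dm+(\alpha-1)\as{e_\alpha,e}_2=\alpha\int e_\alpha\,dm.$$
Thus $Q_\alpha\geq0$ for all $\alpha>0$, so $Q$ is nonnegative. It is closed because $Q_1$ is a direct sum of two complete inner products. The $Q_\alpha$-orthogonal decomposition $D(Q)=D(\E)\oplus\IR e_\alpha$ gives
$$G^Q_\alpha f=G_\alpha f+\frac{\as{e_\alpha,f}_2}{\alpha\int e_\alpha\,dm}\,e_\alpha.$$
This resolvent dominates $G_\alpha$ and satisfies $\alpha G_\alpha^Q1=1$. Hence $Q$ is a conservative Dirichlet form and a Silverstein extension of $\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conservative}]
If $e=0$, then $\bd=\emptyset$ by Lemma~\ref{l:potential}, and Theorem~\ref{t:unique} applies. Let $e\neq0$. Then each conservative Silverstein extension has $\Gamma\neq\emptyset$, and $\Gamma$ has at most as many points as $\bd$. So (a) and (b) follow from the next three claims.

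\emph{Claim 1. At most one conservative Silverstein extension has a one-point set $\Gamma$. If it exists, then $e\in L^1(X,m)$.}

For such an extension $Q$ we have the orthogonal decomposition $D(Q)=D(\E)\oplus\IR h$ with $h:=H1_\Gamma\geq0$. Hence $G_1^Qf=G_1f+\as{h,f}_2\,h/\|h\|_Q^2$. Taking $f=w_n$ and letting $n\to\infty$, we get $e=(\int h\,dm)\,h/\|h\|_Q^2$. It follows that $h$ and $e$ are integrable and that
$$G_1^Qf=G_1f+\frac{\as{e,f}_2}{\int e\,dm}\,e.$$
This determines $Q$.

\emph{Claim 2. If some conservative Silverstein extension has a set $\Gamma$ with at least two points, then there are uncountably many conservative ones.}

Let $Q$ be this extension and $(\Gamma,J,q)$ its boundary condition. Put $v_n:=G_1^Qw_n$ and $\psi_n:=\Tr v_n$, so that $0\leq\psi_n\leq1$. Lemma~\ref{l:potential}, applied to $Q$ in place of $\E$, shows that $fv_n\to f$ weakly in $D(Q)$ for $f\in D_b(Q)$. Hence $\int(1-\psi_n)\Tr f\,d\mu\to0$. These traces are dense in $L^1(\Gamma,\mu)$, so $\psi_n\to1$ in $L^1(\Gamma,\mu)$ and in $L^2(\Gamma,\mu)$.

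The form $p(\varphi):=\iint(\varphi(z)-\varphi(z'))^2\,d\mu(z)\,d\mu(z')$ is bounded and Markovian on $L^2(\Gamma,\mu)$. It is nonzero because $\mu$ has full support. So the triples $(\Gamma,J,q+\lambda p)$, $\lambda>0$, are distinct boundary conditions. Let $P$ be the extension given by one of them, and let $h:=G_1^Pw\in D_b(P)=D_b(Q)$. Then
$$\int wv_n\,dm=\as{h,v_n}_P=\int w_nh\,dm+\lambda p(\Tr h,\psi_n).$$
The last term tends to $\lambda p(\Tr h,1)=0$. We obtain $\int w\,dm=\int h\,dm=\int wG_1^P1\,dm$. As $w>0$, the form $P$ is conservative.

\emph{Claim 3. If $e\in L^1(X,m)$ and $\bd\neq\emptyset$, there is a conservative Silverstein extension. If moreover $\bd$ has at least two points, there are at least two.}

By Lemma~\ref{l:potential} we have $e\notin D(\E)$. So Lemma~\ref{l:onepoint} gives a conservative Silverstein extension in whose domain $D(\E)$ has codimension one. In particular $e\in\B$, and $e=1$ on $\bd$.

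Let $z_0,z_1\in\bd$ be distinct. Lemma~\ref{l:construction} provides a proper Silverstein extension $Q$ such that all functions in $D_b(Q)$ vanish at $z_0$. Thus $e\notin D(Q)$. The function $e_Q:=1-G_1^Q1$ satisfies $0\leq e_Q\leq e$ and so is integrable. The functions $h_n:=G_1^Qw_n-G_1w_n\geq0$ increase to $e-e_Q$ and are orthogonal to $D(\E)$ in $D(Q)$. Hence
$$\|h_n\|_Q^2=\as{G_1^Qw_n,h_n}_Q=\int w_nh_n\,dm\leq\int e\,dm.$$
By (F2) we get $e-e_Q\in D(Q)$, and therefore $e_Q\notin D(Q)$. Now Lemma~\ref{l:onepoint}, applied to $Q$, gives a conservative Silverstein extension of $Q$. Its resolvent dominates $G_\alpha$, so it is a Silverstein extension of $\E$. In its domain $D(\E)$ has codimension at least two.
\end{proof}

\section{Graphs and symmetric Markov chains}\label{s:graphs}

In this section we spell out our results for weighted graphs.

Let $X$ be countable and $m:X\to(0,\infty)$. A \emph{graph} $(b,c)$ over $X$ consists of $c:X\to[0,\infty)$ and a symmetric function $b:X\times X\to[0,\infty)$ with zero diagonal and summable rows. It need not be connected. We regard $c$ also as a measure. The \emph{energy} is
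$$\ow Q_{b,c}(f):=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))^2+\sum_{x\in X}c(x)f(x)^2.$$
Its restriction to the functions of finite energy in $\ell^2(X,m)$ is the Dirichlet form $\QN_{b,c}$. The closure of its restriction to the finitely supported functions $C_c(X)$ is the Dirichlet form $\QD_{b,c}$. We take $\E:=\QD_{b,c}$.

A \emph{symmetric chain} for $(b,c)$ is a standard sub-Markovian transition function $p_t$ on $X$ such that $m(x)p_t(x,y)$ is symmetric and
$$m(x)p_0'(x,y)=b(x,y)\text{ for }x\neq y,\qquad -m(x)p_0'(x,x)=\sum_{y\in X}b(x,y)+c(x).$$
It is \emph{honest} if all row sums of $p_t$ equal one. These chains are the symmetrizable $Q$-processes of \cite{Che}, called reversible if $m$ is finite. The form of a symmetric semigroup $(T_t)$ is $\lim_{t\to0}t^{-1}\as{f-T_tf,f}_2$. Hence symmetric chains correspond bijectively to Dirichlet forms that agree with $\ow Q_{b,c}$ on $C_c(X)$, that is, to Dirichlet forms extending $\E$. Honest chains correspond to conservative forms.

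\begin{lemma}\label{l:graph}
\begin{itemize}
\item[(a)] Every Dirichlet form extending $\E$ is a Silverstein extension.
\item[(b)] We have $\EM=\QN_{b,0}$. The vertices are points of $R^\circ$, and $k=\sum_xc(x)\delta_x$.
\item[(c)] The kernel of $\Tr$ in $\B$ is
$$\B_0:=\{f\in D_b(\QD_{b,0}):c(\{|f|>r\})<\infty\text{ for all }r>0\}.$$
The number of points of $\bd$, counted in $\{0,1,\ldots,\infty\}$, is the codimension of $\B_0$ in $\B=D_b(\QN_{b,0})$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g\in D_b(\QD_{b,0})$ with $\sum_xc(x)g(x)^2<\infty$. We approximate $g$ in $D(\QD_{b,0})$ by $h_n\in C_c(X)$ and put $g_n:=(h_n\wedge|g|)\vee(-|g|)$. Then $g_n\in C_c(X)$, $|g_n|\leq|g|$, $g_n\to g$ in $\ell^2(X,m)$, and $\E(g_n)$ is bounded. By (F2) this shows
\begin{equation}\label{e:graphdomain}
D_b(\E)=\Big\{g\in D_b(\QD_{b,0}):\sum_{x\in X}c(x)g(x)^2<\infty\Big\}.
\end{equation}
Let $f\in D_b(Q)$, where $Q$ is $\QN_{b,0}$ or a Dirichlet form extending $\E$. By (F1) the sequence $\E(fg_n)$ is bounded, so $fg\in D(\E)$ by (F2). Thus $D_b(Q)\subseteq\mathcal M$, which proves (a).

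(b): For $f\in\mathcal M$, identity \eqref{e:otimes} gives $\E_\phi(f)=\frac12\sum_{x,y} b(x,y)\phi(x)\phi(y)(f(x)-f(y))^2$. Since $D_b(\QN_{b,0})\subseteq\mathcal M$, we get $\EM=\QN_{b,0}$. Evaluation at a vertex $x$ is a character that does not vanish on $1_{\{x\}}\in D(\E)$, so it is a point of $R^\circ$. The measure $\sum_xc(x)\delta_x$ is finite on compact subsets of $R^\circ$ by Lemma~\ref{l:cutoff}, and it satisfies \eqref{e:killing}.

(c): For $f\in\B$ we have $\Tr f=0$ if and only if $f-f^{(r)}\in D(\E)$ for all $r>0$. By \eqref{e:graphdomain} and (F1) this means $f\in\B_0$. The last claim follows since $\Tr\B$ is dense in $C_0(\bd)$.
\end{proof}

A jump measure is now the same as a family of Radon probability measures $\nu_x$ on $\hG$, indexed by the vertices with $c(x)>0$.

\begin{corollary}\label{c:graph}
The Dirichlet forms extending $\QD_{b,c}$ are in bijection with the boundary conditions $(\Gamma,(\nu_x),q)$. On the bounded functions in its domain, the form belonging to a boundary condition is
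$$Q(f)=\ow Q_{b,0}(f)+\sum_{x\in X}c(x)\int_{\hG}(f(x)-\Tr f(z))^2\,d\nu_x(z)+(q-q_J)(\Tr f).$$
It satisfies $Q\geq\QN_{b,c}$ if and only if $\nu_x=\delta_\dagger$ whenever $c(x)>0$.
\end{corollary}
\begin{proof}
In view of Theorem~\ref{t:main} and Lemma~\ref{l:graph}, only the necessity in the last statement needs an argument. If $Q\geq\QN_{b,c}$, then $Q(f,1_{\{x\}})=\QN_{b,c}(f,1_{\{x\}})$ by (F3). By \eqref{e:jump} this says that $c(x)\int\Tr f\,d\nu_x=0$ for all $f\in D_b(Q)$. Now (B2) gives $c(x)\nu_x(\Gamma)=0$.
\end{proof}

We say that $A\subseteq X$ has \emph{finite capacity} if some $f\in D(\QN_{b,0})$ satisfies $f\geq1$ on $A$.

\begin{corollary}[Uniqueness of symmetric chains]\label{c:chain}
There is exactly one symmetric chain for $(b,c)$ if and only if $\QD_{b,0}=\QN_{b,0}$ and $c(A)<\infty$ for every set $A$ of finite capacity.
\end{corollary}
\begin{proof}
The two conditions together say that $\B_0=\B$. So the claim follows from Lemma~\ref{l:graph} and Theorem~\ref{t:unique}.
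\end{proof}

In the same way, Theorem~\ref{t:conservative} settles the uniqueness of honest chains for all $(b,c)$ and $m$. There is exactly one if and only if either $e=0$, or $e\in\ell^1(X,m)$ and $\B_0$ has codimension one in $\B$. In the reversible case this can be made more explicit.

Let $b$ be connected and fix a vertex $o$. Let $D_0$ be the closure of $C_c(X)$ in the space of functions with $\ow Q_{b,0}(f)<\infty$, normed by $(\ow Q_{b,0}(f)+f(o)^2)^{1/2}$. It is stable under normal contractions. The graph $(b,0)$ is \emph{recurrent} if $1\in D_0$, and \emph{transient} otherwise. In the transient case the Royden decomposition holds: each bounded function of finite energy is uniquely the sum of a bounded function in $D_0$ and a bounded harmonic function of finite energy, see \cite[Theorem~3.69]{Soa} and \cite[Section~1.2]{KLSS}. Here and in the next corollary, energy and harmonicity refer to $(b,0)$.

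\begin{corollary}[Uniqueness of honest reversible chains]\label{c:honest}
Let $m$ be finite and let $b$ be connected. There is exactly one honest symmetric chain for $(b,c)$ if and only if one of the following holds.
\begin{itemize}
\item[(i)] $(b,0)$ is recurrent and $c=0$.
\item[(ii)] $(b,0)$ is transient, all bounded harmonic functions of finite energy are constant, and $c(\{f\geq1\})<\infty$ for every $f\in D_0$.
\end{itemize}
\end{corollary}
\begin{proof}
Since $m$ is finite, $\B$ consists of all bounded functions of finite energy. Truncation and (F2) give $D_b(\QD_{b,0})=D_0\cap\ell^\infty(X)$. Moreover, $\E$ is conservative if and only if $1\in D(\E)$ and $\E(1)=0$, which is (i). In all other cases, uniqueness holds if and only if $\B_0$ has codimension one in $\B$.

Let $(b,0)$ be transient. By the Royden decomposition the codimension is one if and only if the bounded harmonic functions of finite energy are constant and $\B_0=D_0\cap\ell^\infty(X)$. This is (ii).

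Let $(b,0)$ be recurrent. It remains to show that the codimension is not one. The space $D_b(\QD_{b,0})$ is an ideal of $\B$ containing $1$, so it equals $\B$. If $c(X)<\infty$, it follows that $\B_0=\B$. Suppose that $c(X)=\infty$. Starting from $\phi_1=0$, we choose inductively finite sets $A_n\subseteq X\setminus\supp\phi_n$ with $c(A_n)\geq1$, and functions $\phi_{n+1}\in C_c(X)$ with
$$0\leq\phi_{n+1}\leq1,\qquad\phi_{n+1}=1\text{ on }A_n\cup\supp\phi_n,\qquad\ow Q_{b,0}(\phi_{n+1})\leq4^{-n}.$$
This is possible by recurrence. The function $f:=\sum_{j\geq1}(\phi_{2j+1}-\phi_{2j})$ has values in $[0,1]$ and finite energy. On the disjoint sets $A_n$ it equals $1$ for even $n$ and $0$ for odd $n$. Hence no nontrivial linear combination of $1$ and $f$ lies in $\B_0$, and the codimension is at least two.
\end{proof}

\section{Examples}\label{s:examples}

In this section we illustrate the results in three situations.

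\begin{example}[The lattice with one killing vertex]
Let $X=\IZ^d$, $d\geq3$, with standard edge weights, $c=1_{\{0\}}$ and a finite measure. As recalled in \cite[Section~5]{KLSS}, every function $f$ of finite energy has a limit $f(\infty)$, and $f\in D_0$ if and only if $f(\infty)=0$. So $\bd$ is a single point. By Corollary~\ref{c:graph} the proper extensions of $\QD_{b,c}$ are exactly the forms
$$Q(f)=\ow Q_{b,0}(f)+\theta(f(0)-f(\infty))^2+(1-\theta)f(0)^2+\kappa f(\infty)^2$$
on the functions of finite energy, where $0\leq\theta\leq1$ and $0\leq\kappa<\infty$. The main theorem of \cite{KLSS} covers $\theta=0$. The counterexample given there is $\theta=1$, $\kappa=0$, which is the only conservative extension.
\end{example}

\begin{example}[A chain whose proper extensions all have an infinite boundary]
Let $X=\IN$ be the path with $b(n,n+1)=1$, and let $c=1$. Let $m(n)=1$ if $n$ is a power of $4$, and $m(n)=2^{-n}$ otherwise. The form norm of $\QN_{b,c}$ is equivalent to the unweighted $\ell^2$-norm, so $\QD_{b,c}=\QN_{b,c}$.

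Let $u$ interpolate affinely between the values $u(4^j)=0$ and $u(2\cdot4^j)=1$, $j\geq0$. Then $u\in D(\QN_{b,0})$, so the infinite set $\{u=1\}$ has finite capacity. By Corollary~\ref{c:chain} there are proper extensions. The construction in Lemma~\ref{l:construction} gives, on bounded functions,
$$Q(f)=\sum_{n\in\IN}(f(n+1)-f(n))^2+\sum_{n\in\IN}\big(f(n)-\varphi(u(n))\big)^2+\lambda\int_0^1\varphi'(z)^2\,dz.$$
Here $\varphi=\Tr f$ is the unique function in $H^1(0,1)$ with $\varphi(0)=0$ for which the second sum is finite.

No proper extension has a finite set $\Gamma$. Indeed, its domain contains some $f\in\B$ with $\Tr f\neq0$. Such an $f$ does not tend to zero, since otherwise $f-f^{(r)}\in C_c(X)$ for all $r>0$. As $f(n+1)-f(n)\to0$ and $f(4^j)\to0$, the limit points of $f$ fill a nondegenerate interval. All elements of $\B_0$ tend to zero, so the powers $f,f^2,\ldots$ are linearly independent modulo $\B_0$. Thus finite rank perturbations of the resolvent cannot detect non-uniqueness in general.
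\end{example}

\begin{example}[Schr\"odinger forms]
Let $V\geq0$ be locally integrable on $\IR^d$. Consider $\E(f)=\int(|\operatorname{grad}f|^2+Vf^2)\,dx$ on $H^1(\IR^d)\cap L^2(V\,dx)$. Its main part is the Dirichlet integral on $H^1(\IR^d)$, see \cite[Section~2.1]{KLSSW}. By Theorem~\ref{t:unique} there is no proper Silverstein extension if and only if $\int_{\{f>1\}}V\,dx<\infty$ for all $f\in H^1(\IR^d)$.

For $d=1$ this always holds, because functions in $H^1(\IR)$ vanish at infinity. For $d\geq2$ it fails whenever $V(x)\to\infty$ as $|x|\to\infty$, for instance for the harmonic oscillator. To see this, take test functions $f_n$ with $\|f_n\|_{H^1}\leq2^{-n}$ and $\max f_n>1$. Translate them so that their supports are disjoint and $\int_{\{f_n>1\}}V\,dx\geq1$, and let $f=\sum_nf_n$.
\end{example}

\appendix

\section{Positive functionals and Radon measures}

The following variants of the Riesz--Markov theorem are standard. Since our functionals are only defined on subalgebras, we give the short proofs.

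\begin{lemma}\label{l:riesz}
Let $Y$ be a locally compact Hausdorff space, and let $\mathcal D$ be a uniformly dense subalgebra of $C_c(Y)$. Assume that for each compact $K\subseteq Y$ there is $\phi\in\mathcal D$ with $0\leq\phi\leq1$ and $\phi=1$ on $K$.
\begin{itemize}
\item[(a)] Every positive linear functional $\ell$ on $\mathcal D$ is given by a unique Radon measure on $Y$.
\item[(b)] Let $Z$ be a compact Hausdorff space and $\mathcal U\subseteq C(Z)$ a dense subspace containing $1$. Let $\beta:\mathcal D\times\mathcal U\to\IR$ be bilinear and nonnegative on pairs of nonnegative functions. Then there is a unique Radon measure $J$ on $Y\times Z$ with $\beta(g,\varphi)=\int g(y)\varphi(z)\,dJ(y,z)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a): Let $h\in C_c(Y)$ and take $\phi$ for $K=\supp h$. If $g\in\mathcal D$ and $\|g-h\|_\infty\leq\varepsilon$, then $\phi g-\varepsilon\phi\leq h\leq\phi g+\varepsilon\phi$. The values of $\ell$ at the two bounds differ by $2\varepsilon\ell(\phi)$. So $\ell$ has a unique positive linear extension to $C_c(Y)$, to which the Riesz--Markov theorem applies.

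(b): For $g\geq0$ the positive functional $\beta(g,\cdot)$ has a unique positive, hence continuous, extension to $C(Z)$. Every element of $\mathcal D$ is a difference of nonnegative elements, so we may assume $\mathcal U=C(Z)$. Let $F(y,z)=\sum_ig_i(y)\varphi_i(z)$ be a finite sum with $F\geq0$. For a finite partition of unity $(\rho_j)$ on $Z$ and points $z_j\in\supp\rho_j$ we have
$$\sum_i\beta\Big(g_i,\sum_j\varphi_i(z_j)\rho_j\Big)=\sum_j\beta(F(\cdot,z_j),\rho_j)\geq0.$$
For suitable partitions, $\sum_j\varphi_i(z_j)\rho_j$ is arbitrarily close to $\varphi_i$ in the supremum norm for every $i$. Hence $\sum_i\beta(g_i,\varphi_i)\geq0$. So $\beta$ induces a well-defined positive functional on the algebra $\mathcal D\otimes C(Z)\subseteq C_c(Y\times Z)$, and (a) applies to this algebra.
\end{proof}

\end{document}
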